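\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\operatorname{tr}}
\newcommand\bbeta{\bm{\beta}}
\newcommand\bR{\mathbb{R}}
\newcommand\bB{\mathbb{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\frA{\mathfrak{A}}
\newcommand\frB{\mathfrak{B}}

\begin{document}

\title[An elementary proof of the independence of the value]
{An elementary proof that the value of a stochastic differential game
does not depend on the probability space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic differential games, Isaacs equation, value function,
Perron's method}
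\subjclass[2020]{49N70, 35D40, 49L25}

\begin{abstract}
We give a short self-contained proof of Krylov's theorem that the value of
a uniformly nondegenerate stochastic differential game in a domain is the
same for all probability spaces and all control-dependent Wiener processes,
changes of measure, and changes of time. It\^o's formula places the value
between maxima of finitely many smooth subsolutions and minima of finitely
many smooth supersolutions. A calculus argument with Hopf's barrier shows
that there is no gap between the two classes. No solvability, regularity,
or comparison theorem for the Isaacs equation is quoted.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d_1\ge d\ge1$, a bounded domain $G\subset\bR^d$, and two
separable metric spaces $A$ and $B$, whose points are the actions of two
players. A stochastic differential game in $G$ is described by the following
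functions of $\alpha\in A$, $\beta\in B$, and $x\in\bR^d$:

(i) a diffusion coefficient $\sigma^{\alpha\beta}(x)$, which is a
$d\times d_1$ matrix;

(ii) a drift $b^{\alpha\beta}(x)\in\bR^d$;

(iii) a discount rate $c^{\alpha\beta}(x)\ge0$, a running payoff
$f^{\alpha\beta}(x)$, and a payoff $g(x)$ collected on leaving $G$.

With $a=\sigma\sigma^*/2$, the Isaacs operator of the game is
$$
H[u]=\sup_{\alpha\in A}\inf_{\beta\in B}
\big[L^{\alpha\beta}u+f^{\alpha\beta}\big],\qquad
L^{\alpha\beta}u=\tr(a^{\alpha\beta}D^2u)+b^{\alpha\beta}\cdot Du
-c^{\alpha\beta}u .
$$

Krylov \cite{Kr} proved that the value $v$ of the game is determined by
these data. This is so even if the Wiener process, a Girsanov density, and
the speed of the clock all depend on the controls. His proof starts from a
verification theorem for $C^2$ functions, based on an idea of
\'Swi\c{e}ch \cite{Sw} in the form given in \cite{Kr14}, and extends it to
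$W^2_d$ by Aleksandrov's estimate. He then approximates the game by
penalized games, whose Isaacs equations have $C^{1,1}_{loc}$ solutions by
the deep theorem of \cite{Kr12}.

Our aim is to prove the same theorem from It\^o's formula, the solvability
of It\^o equations with Lipschitz coefficients, and calculus. There are two
observations. First, verification is as easy for a minimum of finitely many
smooth supersolutions as for a single one, and such minima form a class rich
enough for Perron's method. This gives $V\le v\le U$, where the envelopes
$U$ and $V$ are defined without probability. Second, $U\le V$ has an
elementary proof. If a test function for $U(x)-V(y)$ has a nonzero mixed
derivative, then Hopf's barrier turns it into a definitely better test
function. Such improvements cannot go on forever.

The earlier work closest to the first observation is S\^{\i}rbu's asymptotic
Perron method \cite{Si}. It treats games with a finite horizon and a fixed
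Wiener process, using a deterministic time grid and semisolutions defined by
approximate martingale inequalities, and it ends by invoking the viscosity
comparison principle. We follow its plan, with an explicit class of
semisolutions. Freezing a feedback on a grid comes from \cite{Sw,Kr14,Kr},
and the local modification in Section \ref{s.perron} is Ishii's \cite{Is87}.
Minima of finitely many smooth functions were used as supersolutions by
Barles and Jakobsen \cite{BJ}.

The comparison principle behind the second observation goes back to Jensen
\cite{Je} and Ishii \cite{Is89}. Its usual proof combines doubling of
variables with the Crandall--Ishii theorem on sums, which rests on
sup-convolutions, Jensen's lemma, and Aleksandrov's theorem on convex
functions; see \cite{CIL}. We keep the doubling and, as in \cite{DFKN},
express it through a coupling of the operators. The rest is replaced by
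Lemma \ref{l.hopf}. The barrier used there comes from Hopf's proof of the
strong maximum principle \cite{Ho}, but we have not seen it put to this use
before.

Section \ref{s.main} contains the statement of the theorem and the
consequences of It\^o's formula that we need. Section \ref{s.ver} compares
$v$ with piecewise smooth functions, and Section \ref{s.perron} studies
their envelopes. Section \ref{s.coupling} contains the argument with Hopf's
barrier, and the proof is completed in Section \ref{s.proof}.

\section{Main result}\label{s.main}

The hypotheses are those of \cite{Kr}. We write
$\|\sigma\|^2=\tr\sigma\sigma^*$, and $K_0$, $K_1$, $\delta$, $\delta_1$ are
fixed positive constants.

\begin{assumption}
(i) For each $x$, the functions $\sigma,b,c,f$ are continuous in $\beta$,
and they are continuous in $\alpha$ uniformly in $\beta$. The function $g$
is bounded and continuous.

(ii) We have $\|\sigma\|,|b|,c,|f|\le K_0$. The functions $c$ and $f$ have a
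modulus of continuity in $x$ that does not depend on $(\alpha,\beta)$.

(iii) For all values of the arguments,
$$
\|\sigma^{\alpha\beta}(x)-\sigma^{\alpha\beta}(y)\|
+|b^{\alpha\beta}(x)-b^{\alpha\beta}(y)|\le K_0|x-y|.
$$
\end{assumption}

\begin{assumption}
The domain $G$ is of class $C^2$, and
$\delta I\le a^{\alpha\beta}(x)\le\delta^{-1}I$ for all $\alpha,\beta,x$.
\end{assumption}

Take a complete probability space $(\Omega,\cF,P)$ with a filtration
$\{\cF_t\}$ of complete $\sigma$-fields. Say that two processes {\em agree
up to $T$} if, with probability one, they are equal for almost all $t\le T$.
Controls are progressively measurable processes with values in $A$ or in
$B$; they form the sets $\frA$ and $\frB$. The set $\bB$ of strategies
consists of the maps $\bbeta:\frA\to\frB$ that, for every $T$, send controls
agreeing up to $T$ to controls agreeing up to $T$.

\begin{definition}
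A family of progressively measurable processes
$p^{\alpha_\cdot\beta_\cdot}_t$ indexed by $\frA\times\frB$ is {\em control
adapted} if, for every $T$, pairs of controls that agree up to $T$ give
processes that agree up to $T$.
\end{definition}

\begin{assumption}
There are control adapted families $w^{\alpha_\cdot\beta_\cdot}_t$,
$r^{\alpha_\cdot\beta_\cdot}_t$, $\pi^{\alpha_\cdot\beta_\cdot}_t$. Each $w$
is a $d_1$-dimensional Wiener process relative to $\{\cF_t\}$, each $r$
takes values in $[\delta_1,\delta_1^{-1}]$, and each $\pi$ takes values in
$\bR^{d_1}$ with $|\pi|\le K_1$.
\end{assumption}

From now on we omit the controls from the notation when they are clear from
the context. Let $x_t=x_t^{\alpha_\cdot\beta_\cdot x}$ be the unique
solution of
$$
dx_t=r_t\sigma^{\alpha_t\beta_t}(x_t)\,dw_t
+r_t^2\big[b^{\alpha_t\beta_t}(x_t)
+\sigma^{\alpha_t\beta_t}(x_t)\pi_t\big]\,dt,\qquad x_0=x,
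$$
and let $\tau$ be its first exit time from $G$. Two pairs of controls that
agree up to $T$ produce the same equation on $[0,T]$. Hence, by uniqueness,
\begin{equation}\label{causal}
\text{their trajectories coincide on $[0,T]$ (a.s.).}
\end{equation}
Put $\rho_t=e^{-\phi_t-\psi_t}$, where
$$
\phi_t=\int_0^tr_s^2c^{\alpha_s\beta_s}(x_s)\,ds,\qquad
\psi_t=\frac12\int_0^tr_s^2|\pi_s|^2\,ds+\int_0^tr_s\pi_s\cdot dw_s .
$$
The payoff and the value are
$$
J(x,\alpha_\cdot,\beta_\cdot)
=E\Big[\int_0^\tau r_t^2\rho_tf^{\alpha_t\beta_t}(x_t)\,dt
+\rho_\tau g(x_\tau)I_{\tau<\infty}\Big],
$$
$$
v(x)=\inf_{\bbeta\in\bB}\sup_{\alpha_\cdot\in\frA}
J(x,\alpha_\cdot,\bbeta(\alpha_\cdot)).
$$
Lemma \ref{l.ito} below shows that these expectations exist. Outside $G$ we
have $v=g$.

\begin{remark}
In the arXiv version of \cite{Kr}, $\psi$ is printed with the opposite sign.
This is a misprint: the martingale property of $e^{-\psi}$, stated in Lemma
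2.4 there and used throughout, requires the sign given above.
\end{remark}

The following is Theorem 2.1 of \cite{Kr}.

\begin{theorem}\label{t.main}
The function $v$ is bounded and continuous in $\bar G$. It is the same for
all probability spaces, filtrations, and families $(w,r,\pi)$ satisfying the
assumptions above.
\end{theorem}

We close the section with two preparatory lemmas. By $C^2(\bar G)$ we mean
the functions of class $C^2$ in a neighborhood of $\bar G$. Constants $N$
depend only on $G$, $K_0$, $\delta$, and $\delta_1$. In any dimension, for
$k>0$, $z\ne0$, and $\nu=z/|z|$,
\begin{equation}\label{hopf}
D(-|z|^{-k})=k|z|^{-k-1}\nu,\qquad
D^2(-|z|^{-k})=k|z|^{-k-2}\big(I-(k+2)\nu\nu^*\big).
\end{equation}

\begin{lemma}\label{l.barrier}
For each $x_0\in\partial G$ there is $\Psi\in C^2(\bar G)$ such that
$\Psi(x_0)=0$, $\Psi>0$ in $\bar G\setminus\{x_0\}$, and
$L^{\alpha\beta}\Psi\le L^{\alpha\beta}\Psi+c^{\alpha\beta}\Psi\le-1$ in
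$\bar G$ for all $\alpha,\beta$.
\end{lemma}

\begin{proof}
Take a closed ball, with center $y$ and radius $R$, that meets $\bar G$ only
at $x_0$, and let $\Psi(x)=\Lambda(R^{-k}-|x-y|^{-k})$. By \eqref{hopf},
$$
L^{\alpha\beta}\Psi+c^{\alpha\beta}\Psi\le\Lambda k|x-y|^{-k-2}
\big[K_0^2-(k+2)\delta+K_0|x-y|\big].
$$
Choose first $k$ and then $\Lambda$ large enough.
\end{proof}

Set $\kappa_n(t)=\lfloor nt\rfloor/n$.

\begin{lemma}\label{l.ito}
Take $x\in\bar G$, any controls, and $0\le s\le t<\infty$. For
$\zeta\in C^2(\bar G)$,
\begin{equation}\label{ito}
E\big[\rho_{t\wedge\tau}\zeta(x_{t\wedge\tau})
-\rho_{s\wedge\tau}\zeta(x_{s\wedge\tau})\big]
=E\int_{s\wedge\tau}^{t\wedge\tau}r_q^2\rho_q
L^{\alpha_q\beta_q}\zeta(x_q)\,dq .
\end{equation}
The same holds if $\zeta$ is a finite linear combination of such functions
with bounded $\cF_s$-measurable coefficients. Moreover,
\begin{equation}\label{bounds}
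E\rho_\tau I_{\tau<\infty}\le1,\quad
E\int_0^\tau\rho_t\,dt\le N,\quad
E\int_0^\tau\rho_t|x_t-x_{\kappa_n(t)}|^2\,dt\le\frac Nn .
\end{equation}
\end{lemma}

\begin{proof}
Since $d\rho=-\rho(r^2c\,dt+r\pi\cdot dw)$, It\^o's formula gives, before
time $\tau$,
$$
d(\rho\zeta)=r^2\rho L\zeta\,dt+r\rho(\sigma^*D\zeta-\zeta\pi)\cdot dw .
$$
As $r\pi$ is bounded, $E\rho_t^2$ is locally bounded, so the stochastic
integral stopped at $\tau$ is a martingale. This proves both assertions
about \eqref{ito}.

The first bound in \eqref{bounds} follows from \eqref{ito} with $\zeta=1$,
$s=0$, and the second from \eqref{ito} with $\zeta=\Psi$, $s=0$. For the
third, take $s=\kappa_n(t)$ and $\zeta(y)=|y-x_{s\wedge\tau}|^2$. Then
$L\zeta\le N$ in $\bar G$, whence
$$
E\rho_t|x_t-x_{\kappa_n(t)}|^2I_{t<\tau}
\le N\int_{\kappa_n(t)}^tE\rho_qI_{q<\tau}\,dq .
$$
Integrate in $t$, note that for each $q$ the set
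$\{t:\kappa_n(t)\le q\le t\}$ has length at most $1/n$, and use the second
bound.
\end{proof}

\section{Piecewise smooth supersolutions and subsolutions}\label{s.ver}

\begin{definition}
An {\em upper function} is a function $u=\min(u_1,\dots,u_m)$, with
$u_i\in C^2(\bar G)$, such that $u\ge g$ on $\partial G$ and
$$
H[u_i](x)\le0\quad\text{whenever $x\in G$ and $u_i(x)=u(x)$.}
$$
A {\em lower function} is defined in the same way, with $\max$ in place of
$\min$ and both inequalities reversed.
\end{definition}

\begin{theorem}\label{t.ver}
In $\bar G$, (i) $v\le u$ for every upper function $u$, and (ii) $v\ge u$
for every lower function $u$.
\end{theorem}

Since the noise depends on the controls, we first check that feedback
controls exist.

\begin{lemma}\label{l.feedback}
Fix $x\in\bar G$ and $n\ge1$. The equalities below hold a.s.\ for almost
all $t$.

(i) For each Borel $\bar\beta:A\times\bR^d\to B$ there is $\bbeta\in\bB$
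such that
$\bbeta_t(\alpha_\cdot)=\bar\beta\big(\alpha_t,
x^{\alpha_\cdot\bbeta(\alpha_\cdot)x}_{\kappa_n(t)}\big)$
for every $\alpha_\cdot\in\frA$.

(ii) For each Borel $\bar\alpha:\bR^d\to A$ and each $\bbeta\in\bB$ there is
$\alpha_\cdot\in\frA$ such that
$\alpha_t=\bar\alpha\big(
x^{\alpha_\cdot\bbeta(\alpha_\cdot)x}_{\kappa_n(t)}\big)$.
\end{lemma}

\begin{proof}
In both cases we need a fixed point of a map $\Gamma$ on controls, namely
$$
(\Gamma\xi)_t=\bar\beta\big(\alpha_t,x^{\alpha_\cdot\xi x}_{\kappa_n(t)}\big)
\ \text{ on $\frB$},\qquad
(\Gamma\xi)_t=\bar\alpha\big(x^{\xi\bbeta(\xi)x}_{\kappa_n(t)}\big)
\ \text{ on $\frA$}.
$$
By \eqref{causal}, if two controls agree up to $j/n$, where $j\ge0$, then
their images agree up to $(j+1)/n$. Start from a fixed constant control
$\xi^0$ and put $\xi^{j+1}=\Gamma\xi^j$. By induction, $\xi^{j+1}$ and
$\xi^j$ agree up to $j/n$. Let $\xi=\xi^j$ on $[(j-1)/n,j/n)$ for $j\ge1$.
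Then $\xi$ agrees with $\xi^j$ up to $j/n$ for every $j$. So both $\xi$ and
$\Gamma\xi$ agree with $\xi^{j+1}$ up to $(j+1)/n$, and $\xi$ is a fixed
point.

In case (i) set $\bbeta(\alpha_\cdot)=\xi$. If $\alpha^1_\cdot$ and
$\alpha^2_\cdot$ agree up to $T$, then so do the corresponding $\xi^j$, by
\eqref{causal} and induction on $j$. Hence $\bbeta\in\bB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ver}]
Fix $x\in\bar G$ and $\varepsilon>0$. For $y\in G$ let $i(y)$ be the least
$i$ with $u_i(y)=u(y)$. The functions
$h_i^{\alpha\beta}=L^{\alpha\beta}u_i+f^{\alpha\beta}$ are uniformly bounded
and equicontinuous in $\bar G$. Therefore there is a constant
$C=C(u,\varepsilon)$ such that
\begin{equation}\label{freeze}
|h_i^{\alpha\beta}(y')-h_i^{\alpha\beta}(y)|\le\varepsilon+C|y'-y|^2
\quad\text{for all $y,y'\in\bar G$ and all $i,\alpha,\beta$.}
\end{equation}

(i) Fix a dense sequence in $B$. For $y\in G$ let $\bar\beta(\alpha,y)$ be
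its first term $\beta$ with $h_{i(y)}^{\alpha\beta}(y)<\varepsilon$; there
is one because $H[u_{i(y)}](y)\le0$. For $y\notin G$ let $\bar\beta$ be
constant. The function $\bar\beta$ is Borel. Take $\bbeta$ from Lemma
\ref{l.feedback}(i), any $\alpha_\cdot\in\frA$, and
$\beta_\cdot=\bbeta(\alpha_\cdot)$.

Let $s=j/n\le t\le(j+1)/n$. Apply \eqref{ito} with $\zeta=u_{i(x_s)}$ on
$\{\tau>s\}$ and $\zeta=0$ on $\{\tau\le s\}$. On the first event
$u\le\zeta$, with equality at $x_s$. Together with \eqref{freeze} this gives
\begin{multline*}
E\Big[\rho_{t\wedge\tau}u(x_{t\wedge\tau})
-\rho_{s\wedge\tau}u(x_{s\wedge\tau})
+\int_{s\wedge\tau}^{t\wedge\tau}r_q^2\rho_q
f^{\alpha_q\beta_q}(x_q)\,dq\Big]\\
\le E\int_{s\wedge\tau}^{t\wedge\tau}r_q^2\rho_q
h_{i(x_s)}^{\alpha_q\beta_q}(x_q)\,dq
\le E\int_{s\wedge\tau}^{t\wedge\tau}r_q^2\rho_q
\big(2\varepsilon+C|x_q-x_s|^2\big)\,dq .
\end{multline*}
Summing over $j$ and using \eqref{bounds}, we find for every $T$ that
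$$
E\Big[\rho_{T\wedge\tau}u(x_{T\wedge\tau})
+\int_0^{T\wedge\tau}r_q^2\rho_qf^{\alpha_q\beta_q}(x_q)\,dq\Big]
\le u(x)+N(\varepsilon+C/n).
$$
By \eqref{bounds} the function $T\mapsto E\rho_TI_{\tau>T}$ is integrable,
so it tends to zero along some sequence $T\to\infty$. Pass to the limit
along this sequence, using $u\ge g$ on $\partial G$ and dominated
convergence. The result is
$$
J(x,\alpha_\cdot,\bbeta(\alpha_\cdot))\le u(x)+N(\varepsilon+C/n).
$$
Since $\alpha_\cdot$ is arbitrary, the same bound holds for $v(x)$. Let
$n\to\infty$ and then $\varepsilon\to0$.

(ii) The function $\inf_\beta h_i^{\alpha\beta}(y)$ is continuous in
$\alpha$ and in $y$. For $y\in G$ let $\bar\alpha(y)$ be the first term
$\alpha$ of a fixed dense sequence in $A$ with
$\inf_\beta h_{i(y)}^{\alpha\beta}(y)>-\varepsilon$, and let $\bar\alpha$ be
constant outside $G$. Given any $\bbeta\in\bB$, take $\alpha_\cdot$ from
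Lemma \ref{l.feedback}(ii). Now $u\ge\zeta$ and $u\le g$ on $\partial G$, so
the computation in (i) holds with the inequalities reversed and the error
terms negated. It gives
$J(x,\alpha_\cdot,\bbeta(\alpha_\cdot))\ge u(x)-N(\varepsilon+C/n)$. Since
$\bbeta$ is arbitrary, $v(x)\ge u(x)-N(\varepsilon+C/n)$, and we conclude as
before.
\end{proof}

\section{The two envelopes}\label{s.perron}

On $\bar G$ define
$$
U=\inf\{u:u\text{ is an upper function}\},\qquad
V=\sup\{u:u\text{ is a lower function}\}.
$$
These functions depend only on $\sigma,b,c,f,g$, and $G$. By Theorem
\ref{t.ver},
\begin{equation}\label{sandwich}
V\le v\le U .
\end{equation}

\begin{theorem}\label{t.perron}
(i) The functions $U$ and $-V$ are bounded and upper semicontinuous in
$\bar G$, and $U\le g\le V$ on $\partial G$.

(ii) Let $\zeta$ be of class $C^2$ near $x_0\in G$. If $U-\zeta$ has a local
maximum equal to zero at $x_0$, then $H[\zeta](x_0)\ge0$. If $V-\zeta$ has a
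local minimum equal to zero at $x_0$, then $H[\zeta](x_0)\le0$.
\end{theorem}

\begin{proof}
(i) Take $x_0\in\partial G$, $\varepsilon>0$, and $\Psi$ from Lemma
\ref{l.barrier}. For large $\Lambda$, the function
$g(x_0)+\varepsilon+\Lambda\Psi$ is upper and
$g(x_0)-\varepsilon-\Lambda\Psi$ is lower. This gives
$U(x_0)\le g(x_0)\le V(x_0)$ and, with \eqref{sandwich}, boundedness. An
infimum of continuous functions is upper semicontinuous.

(ii) Suppose that $U-\zeta$ has a zero local maximum at $x_0$ and
$H[\zeta](x_0)<0$. Let $p$ be the second-order Taylor polynomial of $\zeta$
at $x_0$ plus $\varepsilon|x-x_0|^2+\Lambda|x-x_0|^4$. For small
$\varepsilon$ and then large $\Lambda$ we have $H[p](x_0)<0$ and $p>U$ in
$\bar G\setminus\{x_0\}$. By continuity there is an open ball $O\subset G$
around $x_0$ in which $H[p-\eta]\le0$ for all small $\eta>0$.

The relatively open sets $\{u<p\}$, where $u$ runs over the upper functions,
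cover the compact set $\bar G\setminus O$. The minimum of finitely many
upper functions is upper. Hence there is one upper function $u$ with
$u<p-\eta$ in $\bar G\setminus O$ for small $\eta>0$. Then $\min(u,p-\eta)$
is an upper function, because its new piece can attain the minimum only in
$O$. Its value at $x_0$ is less than $U(x_0)$, a contradiction. The proof
for $V$ is the same, with signs reversed and maxima in place of minima.
\end{proof}

\section{An auxiliary inequality in doubled variables}\label{s.coupling}

For $z=(x,y)\in\bar G\times\bar G$ put $W(z)=U(x)-V(y)$. Call $(\zeta,z)$ a
{\em contact} if $z\in G\times G$, the function $\zeta$ is of class $C^2$
near $z$, and $W-\zeta$ has a local maximum at $z$. For $\theta\in[0,1]$ set
$$
a_\theta(z)=\frac12\begin{pmatrix}
\sigma(x)\sigma^*(x)&\theta\sigma(x)\sigma^*(y)\\
\theta\sigma(y)\sigma^*(x)&\sigma(y)\sigma^*(y)\end{pmatrix},
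$$
\begin{multline*}
F_\theta(\zeta,z)=\sup_{\alpha,\beta}\big[\tr\big(a_\theta(z)D^2\zeta(z)\big)
+b(x)\cdot D_x\zeta(z)+b(y)\cdot D_y\zeta(z)\\
-c(x)U(x)+c(y)V(y)+f(x)-f(y)\big],
\end{multline*}
where all coefficients carry the same indices $\alpha,\beta$. The matrix
$a_\theta$ corresponds to two copies of the diffusion whose Wiener processes
have correlation $\theta$.

\begin{theorem}\label{t.coupling}
Every contact satisfies $F_1(\zeta,z)\ge0$.
\end{theorem}

For $\theta=0$ the corresponding inequality is immediate. Indeed, choose
additive constants so that $\zeta_1=\zeta(\cdot,y)+\mathrm{const}$ equals
$U$ at $x$ and $\zeta_2=-\zeta(x,\cdot)+\mathrm{const}$ equals $V$ at $y$.
The bracket in $F_0$ is then $(L\zeta_1+f)(x)-(L\zeta_2+f)(y)$, and Theorem
\ref{t.perron}(ii) gives
\begin{equation}\label{F0}
F_0(\zeta,z)\ge H[\zeta_1](x)-H[\zeta_2](y)\ge0 .
\end{equation}
Let $M=M(\zeta,z)$ be the $d\times d$ matrix
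$(\partial^2\zeta(z)/\partial x^i\partial y^j)$, and let $|M|$ be its
operator norm. The parameter $\theta$ enters the bracket only through the
term $\theta\tr(\sigma^*(x)M\sigma(y))$, so
\begin{equation}\label{theta}
|F_\theta(\zeta,z)-F_{\theta'}(\zeta,z)|\le K_0^2|\theta-\theta'|\,|M| .
\end{equation}
Thus only the mixed derivative stands in the way. The next lemma shows how
to profit from it.

\begin{lemma}\label{l.hopf}
Let $k,\gamma>0$, and let $(\zeta,z)$ be a contact with $|M|\ge\gamma$. Then
for all small $s>0$ there is a contact $(\zeta+\chi_s,z_s)$ such that
$$
D^2\chi_s(z_s)=\mu_s\big(I-(k+2)\nu_s\nu_s^*\big),\qquad|\nu_s|=1,\qquad
\mu_s\ge\mu:=\gamma k5^{-k-2},
$$
and $z_s\to z$, $W(z_s)\to W(z)$, $D\chi_s(z_s)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
We may assume that $z=0$, and that $R=W-\zeta$ satisfies $R(0)=0$ and
$R\le0$ near $0$. Since $W$ is a function of $x$ plus a function of $y$,
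$$
W(x,y)+W(0,0)=W(x,0)+W(0,y).
$$
Taylor's formula for $\zeta$ therefore yields
\begin{equation}\label{rect}
\begin{split}
R(x,y)&=R(x,0)+R(0,y)-x\cdot My+o(|x|^2+|y|^2)\\
&\le-x\cdot My+o(|x|^2+|y|^2).
\end{split}
\end{equation}
Choose unit vectors $\xi,\eta$ with $\xi\cdot M\eta=|M|$ and put
$\bar z=(3\xi,3\eta)$. If $|(x,y)-s\bar z|\le s$, then
\begin{equation}\label{gain}
x\cdot My\ge(9-3-3-1)|M|s^2\ge2\gamma s^2 .
\end{equation}
Define
$$
\chi_s(z')=-\gamma s^{k+2}|z'-s\bar z|^{-k}
$$
and maximize the upper semicontinuous function $R-\chi_s$ over the annulus
$s\le|z'-s\bar z|\le5s$. Since $|\bar z|=\sqrt{18}$, the origin lies in this
annulus, and the value there is $\gamma s^2(\sqrt{18})^{-k}$. For small $s$
the values on the boundary are smaller. On the outer sphere they are at most
$\gamma s^25^{-k}$, because $R\le0$. On the inner sphere they are at most
$-2\gamma s^2+o(s^2)+\gamma s^2<0$, by \eqref{rect} and \eqref{gain}.

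Hence the maximum is positive and is attained at an interior point $z_s$, so
$(\zeta+\chi_s,z_s)$ is a contact. We have $|z_s|\le10s$ and
$0\ge R(z_s)>\chi_s(z_s)\ge-\gamma s^2$, whence $W(z_s)\to W(0)$. Finally,
\eqref{hopf} gives $|D\chi_s(z_s)|\le\gamma ks$ and the formula for
$D^2\chi_s(z_s)$, with
$\mu_s=\gamma ks^{k+2}|z_s-s\bar z|^{-k-2}\ge\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.coupling}]
Suppose that $F_1<0$ for some contact. By \eqref{theta} there are
$\theta\in(0,1)$ and $\gamma>0$ for which the set $S$ of contacts with
$F_\theta<-K_0^2\gamma$ is not empty.

Since $a_1\ge0$ and $a_0\ge\delta I$, both $a_0$ and
$a_\theta=\theta a_1+(1-\theta)a_0$ are bounded below by
$(1-\theta)\delta I$. Their traces are at most $K_0^2$. So we can fix $k$ so
large that, for all unit vectors $\nu$ and all $\alpha,\beta,z$,
\begin{equation}\label{drop}
\tr\big[a_\vartheta(I-(k+2)\nu\nu^*)\big]\le-1,\qquad
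\vartheta\in\{0,\theta\}.
\end{equation}

Take any $(\zeta,z)\in S$. By \eqref{F0} and \eqref{theta} we have
$|M|\ge\gamma$, so Lemma \ref{l.hopf} applies. Write $z_s=(x_s,y_s)$. The
functions $U$ and $-V$ are upper semicontinuous and $W(z_s)\to W(z)$, so
$U(x_s)\to U(x)$ and $V(y_s)\to V(y)$. Consequently
$F_\vartheta(\zeta,z_s)\to F_\vartheta(\zeta,z)$, and by \eqref{drop}
$$
\limsup_{s\to0}F_\vartheta(\zeta+\chi_s,z_s)\le F_\vartheta(\zeta,z)-\mu,
\qquad\vartheta\in\{0,\theta\}.
$$
For small $s$ the new contact thus belongs to $S$, and its $F_0$ is smaller
by at least $\mu/2$. The number $\mu$ depends only on $k$ and $\gamma$.
After finitely many such steps we reach a contact with $F_0<0$, which
contradicts \eqref{F0}.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

We show that $U\le V$. Suppose not. Fix a function $\Psi$ from Lemma
\ref{l.barrier} and $\varepsilon>0$ so small that
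$m:=\max_{\bar G}(U-V-\varepsilon\Psi)>0$. For $\lambda>0$ put
$$
\zeta_\lambda(x,y)=\lambda|x-y|^2+\varepsilon\Psi(x),
$$
and let $m_\lambda$ be the maximum of $W-\zeta_\lambda$ over
$\bar G\times\bar G$, attained at $z_\lambda=(x_\lambda,y_\lambda)$. The
numbers $m_\lambda\ge m$ are nonincreasing in $\lambda$, so they converge as
$\lambda\to\infty$. It follows that
$$
\lambda|x_\lambda-y_\lambda|^2\le2(m_{\lambda/2}-m_\lambda)\to0 .
$$
Also $W(z_\lambda)\ge m$. Every limit point of $z_\lambda$ therefore has the
form $(\bar x,\bar x)$ with $U(\bar x)-V(\bar x)\ge m$, and $\bar x\in G$ by
Theorem \ref{t.perron}(i). Hence $(\zeta_\lambda,z_\lambda)$ is a contact
for all large $\lambda$.

With $x=x_\lambda$ and $y=y_\lambda$, the bracket in
$F_1(\zeta_\lambda,z_\lambda)$ equals
\begin{multline*}
\lambda\|\sigma(x)-\sigma(y)\|^2+2\lambda(b(x)-b(y))\cdot(x-y)
+\varepsilon(L\Psi+c\Psi)(x)\\
-c(x)W(x,y)+(c(y)-c(x))V(y)+f(x)-f(y).
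\end{multline*}
The third term is at most $-\varepsilon$, and the fourth is nonpositive. As
$\lambda\to\infty$, the first two terms and the expression
$(c(y)-c(x))V(y)+f(x)-f(y)$ tend to zero uniformly in $\alpha,\beta$. Thus
$F_1(\zeta_\lambda,z_\lambda)<0$ for large $\lambda$, contrary to Theorem
\ref{t.coupling}.

So $U\le V$, and \eqref{sandwich} gives $v=U=V$ in $\bar G$. By Theorem
\ref{t.perron}(i), $v$ is bounded and is both upper and lower
semicontinuous. The definition of $U$ involves neither the probability
space, nor the filtration, nor $(w,r,\pi)$. This completes the proof. \qed

\begin{remark}
Theorem \ref{t.perron}(ii) now says that $v$ is a viscosity solution of
$H[v]=0$ in $G$. Sections \ref{s.coupling} and \ref{s.proof} derive
$U\le V$ from the properties listed in Theorem \ref{t.perron} alone. They
therefore also reprove the known fact that there is only one such solution
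that is continuous in $\bar G$ and equal to $g$ on $\partial G$.
\end{remark}

\end{document}
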